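\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{ass}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\oa}{\overline{\alpha}}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\title{Recovery of a Measurable Space-Variable Order in Multidimensional Subdiffusion from the Flux at One Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the flux at one boundary point, produced by one excitation of the form $t^M\varphi(x)$, determines an arbitrary measurable variable order in a subdiffusion model in any dimension $d\ge2$. The same data determine the density and the shape of the domain. No monotonicity, regularity or genericity is required of the order. We assume instead that the sensor sits at the end of an arbitrarily small cylinder made of two homogeneous layers, the outer of which has a larger order than the rest of the medium. The inverse map is continuous into $L^r(\Omega)$, $r<\infty$, without any compactness assumption. The main step shows that the scalar time trace determines an entire local Dirichlet-to-Neumann map at all frequencies. It rests on a quasi-analyticity property of the Laplace transform of the flux and on analytic continuation around the branch points of the transverse modes of the cylinder.
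\end{abstract}

\section{Introduction}
Let $\Om\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain, and let $\alpha:\Om\to(0,1]$ be measurable. We study the problem
\begin{equation}\label{eq:ibvp}
\left\{\begin{aligned}
\rho(x)\p_t^{\alpha(x)}U-\nabla\cdot(\sigma(x)\nabla U)+q(x)U&=0&&\mbox{in }(0,\infty)\times\Om,\\
U&=g&&\mbox{on }(0,\infty)\times\p\Om,\\
U(0,\cdot)&=0&&\mbox{in }\Om.
\end{aligned}\right.
\end{equation}
Here $\p_t^1=\p_t$, and for $0<s<1$ the Caputo derivative is
$$\p_t^{s}U(t,x)=\frac1{\Gamma(1-s)}\int_0^t(t-\tau)^{-s}\p_\tau U(\tau,x)\d\tau .$$
Equations of this type model transport in media whose trapping properties change from place to place \cite{CGS,FF}. The order $\alpha(x)$ measures the strength of the trapping at $x$.

The inverse problem is to find $\alpha$ from the flux $\p_\nu U(t,x_0)$ at one point $x_0\in\p\Om$, for one excitation $g$. Hong, Jin and Kian \cite{HJK} proved that these data distinguish two measurable orders that satisfy $\alpha^1\ge\alpha^2$. Since the unknown depends on $d$ variables and the data on only one, they expected such a condition to be needed, and they posed its relaxation as an open problem.

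We show that this count of variables is not an obstruction. In Theorem \ref{thm:main}, the one-point flux determines every measurable order, together with the density $\rho$ and the domain $\Om$. Theorem \ref{thm:medium} allows a variable $\sigma$ and an unknown $q$. Both follow from Theorem \ref{thm:dn}, by which the one-point flux determines a local Dirichlet-to-Neumann map of a medium with bounded measurable coefficients. Theorem \ref{thm:cont} shows that the map from the order to the data is a homeomorphism onto its image. These results need a hypothesis near the sensor. There the domain has to be a cylinder with two homogeneous layers, and the order of the outer layer has to exceed the orders elsewhere. We call this cylinder the probe. It can be arbitrarily small.

The proof works in the Laplace domain. If $b$ is the order of the outer layer and $p$ is the Laplace variable, then in terms of $k=p^{b/2}$ that layer is a piece of waveguide for the wave equation. The rest of the medium has smaller orders, so its Dirichlet-to-Neumann map extends holomorphically across the imaginary $k$-axis. We use this extension twice. First, it makes the difference of the first echoes from two media real-analytic in the time variable dual to $k$. If the data agree, this difference vanishes until the second echo arrives, and hence for all times. Second, it allows us to continue the resulting identity around the branch point of any one transverse mode, which turns that mode from decaying into growing. By doing this for one or two modes we isolate each entry of the Dirichlet-to-Neumann matrix.

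We next describe earlier work. Kian, Soccorsi and Yamamoto \cite{KSY} solved the direct problem by the Laplace transform and recovered $\alpha$, $\rho$ and $q$ from infinitely many excitations. Ikehata and Kian \cite{IK} obtained geometric information on $\alpha$ by the enclosure method. One-point data were treated in \cite{HJK1} for piecewise constant orders in dimension one, and in \cite{HJK} for $d=2,3$. In the sequel \cite{HJK2}, monotonicity is removed for orders that differ by piecewise constant inclusions, namely balls and certain polytopes, and the flux is measured on all of $\p\Om$. For constant orders, a single input with infinitely many spatial profiles switched on in succession determines a Dirichlet-to-Neumann map from the flux on an open part of the boundary \cite{KLLY}. For elliptic and parabolic equations, one random experiment suffices in finite-dimensional classes \cite{ASS}. We know of no earlier theorem for \eqref{eq:ibvp} in which one scalar trace determines an arbitrary measurable coefficient in dimension $d\ge2$.

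Several ideas below come from elsewhere. The Riemann surface of the transverse modes is standard in scattering theory on cylindrical ends \cite{Gui}, and analytic continuation in frequency is used in \cite{ERY} to pass from the scattering data of all propagating modes to a Dirichlet-to-Neumann map. Encoding spatial information in the frequency response of a known structure is the principle of frequency-diverse imaging \cite{MGS}. The linearization at $p=0$ in Section \ref{ssec:main} follows \cite{HJK}, and we combine it with the density theorem of \cite{DKSU}.

Section \ref{sec:main} contains the statements. Section \ref{sec:direct} treats the direct problem and two lemmas on Laplace transforms, Section \ref{sec:proof} contains the proofs, and Section \ref{sec:concl} lists what remains open. We write $x=(x',y)\in\mathbb R^{d-1}\times\mathbb R$, and $\nu$ is the outward unit normal. The pairings $(\cdot,\cdot)$ on $L^2$ and $\langle\cdot,\cdot\rangle$ on $\ell^2$ are bilinear. The letters $C$ and $c$ stand for positive constants that do not depend on $p$, $k$, the mode indices or the truncation parameter $R$.

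\section{Main results and discussions}\label{sec:main}
Fix a bounded connected open set $\omega\subset\mathbb R^{d-1}$ with smooth boundary, lengths $L_0,L>0$, and orders $0<a<b\le1$. These are common to all the media that we compare.

\begin{ass}\label{ass:domain}
$\Om$ is a bounded Lipschitz domain that coincides with $\omega\times(-\infty,L)$ in a neighborhood of $\overline\omega\times[-L_0,L]$.
\end{ass}

The \emph{probe} $\omega\times(-L_0,L)$ consists of the \emph{buffer} $\omega\times(-L_0,0)$, the interface $\Sigma_0=\omega\times\{0\}$ and the \emph{head} $\omega\times(0,L)$. Its end face is $\Sigma_L=\omega\times\{L\}\subset\p\Om$. The set $\Om_0=\Om\setminus(\omega\times[0,L))$ is a connected Lipschitz domain containing the buffer.

\begin{ass}\label{ass:coef}
The functions $\sigma,\rho\in L^\infty(\Om)$ are bounded below by positive constants, and $0\le q\in L^\infty(\Om)$. In the probe, $\sigma=\rho=1$ and $q=0$. The order $\alpha$ is measurable, equals $a$ in the buffer and $b$ in the head, and for some constants $\ua,\oa$ satisfies
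$$0<\ua\le\alpha\le\oa<b\quad\mbox{a.e. in }\Om_0.$$
\end{ass}

A head with normal diffusion, $b=1$, thus serves for all orders that stay away from $0$ and $1$. The restriction $\oa<2\ua$ of \cite{HJK,HJK2} is not needed.

Let $\mu_n^2$, with $\mu_n>0$, be the Dirichlet eigenvalues of $-\Delta$ in $\omega$, and let $e_n$ be real orthonormal eigenfunctions, with $e_1>0$.

\begin{ass}\label{ass:data}
The eigenvalues are simple: $\mu_1<\mu_2<\cdots$. The excitation is $g=t^M\varphi(x')$ on $\Sigma_L$ and $g=0$ on the rest of $\p\Om$, where $M\ge3$ is an integer and $\varphi\in C^\infty(\overline\omega)$ vanishes on $\p\omega$. The sensor is at $x_0=(x_0',L)\in\Sigma_L$. The numbers $\varphi_n=(\varphi,e_n)$ and $\psi_n=e_n(x_0')$ satisfy
\begin{equation}\label{eq:nondeg}
\psi_n\varphi_m+\psi_m\varphi_n\ne0\quad\mbox{for all }n,m\in\mathbb N.
\end{equation}
The observation times $t_j>0$, $j\in\mathbb N$, are distinct and have an accumulation point in $(0,\infty)$.
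\end{ass}

This assumption does not involve the unknown medium. Section \ref{ssec:ill} shows that it holds for typical experiments and gives an explicit example.

\subsection{Uniqueness for measurable orders}
For $i=1,2$, let $U^i$ solve \eqref{eq:ibvp} in the medium $(\Om^i,\alpha^i,\rho^i,\sigma^i,q^i)$. We consider the condition
\begin{equation}\label{eq:same}
\p_\nu U^1(t_j,x_0)=\p_\nu U^2(t_j,x_0)\quad\mbox{for all }j\in\mathbb N.
\end{equation}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:domain}--\ref{ass:data} hold for both media. Suppose that $\sigma^i=1$, $q^i=0$, and that $\p\Om^i$ is smooth away from the edge $\p\omega\times\{L\}$. Then \eqref{eq:same} implies that $\Om^1=\Om^2$, and that $\alpha^1=\alpha^2$ and $\rho^1=\rho^2$ almost everywhere.
\end{theorem}

Outside the probe the order and the density are merely measurable, and they are unknown up to the boundary. The set where $\alpha^1>\alpha^2$ and the set where $\alpha^1<\alpha^2$ are not restricted in any way. The excitation and the data are of the kind used in \cite{HJK}.

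For general $\sigma$ and $q$ we assume that the medium is known near the boundary.

\begin{theorem}\label{thm:medium}
Let Assumptions \ref{ass:domain}--\ref{ass:data} hold for both media, with $\Om^1=\Om^2=\Om$ and $\sigma^1=\sigma^2\in C^2(\overline\Om)$. Let $\mathcal O\Subset\Om_0$ be a smooth domain such that $\Om_0\setminus\overline{\mathcal O}$ is connected, and suppose that $(\alpha^1,\rho^1,q^1)=(\alpha^2,\rho^2,q^2)$ outside $\mathcal O$. Then \eqref{eq:same} implies that $(\alpha^1,\rho^1,q^1)=(\alpha^2,\rho^2,q^2)$ almost everywhere in $\Om$.
\end{theorem}

\subsection{The Dirichlet-to-Neumann map and continuity of the inverse}
For $p>0$, let $u_n\in H^1(\Om_0)$ solve
\begin{equation}\label{eq:un}
-\nabla\cdot(\sigma\nabla u_n)+(q+\rho p^{\alpha})u_n=0\ \mbox{ in }\Om_0,\qquad u_n=e_n\ \mbox{ on }\Sigma_0,\qquad u_n=0\ \mbox{ on }\p\Om_0\setminus\Sigma_0.
\end{equation}
The Dirichlet-to-Neumann map of $\Om_0$ on $\Sigma_0$ has the matrix $N_{nm}=(\p_yu_n(\cdot,0),e_m)$.

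\begin{theorem}\label{thm:dn}
Let Assumptions \ref{ass:domain}--\ref{ass:data} hold for both media. Then \eqref{eq:same} implies that $N^1=N^2$ for every $p>0$.
\end{theorem}

The two domains and all the coefficients may differ here, and no smoothness is assumed beyond Assumption \ref{ass:domain}. Whatever can be recovered from all excitations and observations on $\Sigma_0$ can therefore be recovered from the single sequence in \eqref{eq:same}.

For the last theorem, fix $\Om$, $\rho$, $\sigma=1$ and $q=0$ as in Theorem \ref{thm:main}, and fix $\ua$ and $\oa$. Let $\mathcal A$ be the set of all orders satisfying Assumption \ref{ass:coef} with these bounds, and put $\mathcal F_j(\alpha)=\p_\nu U(t_j,x_0)$.

\begin{theorem}\label{thm:cont}
Let Assumption \ref{ass:data} hold, let $1\le r<\infty$, and let $\alpha,\alpha^{(l)}\in\mathcal A$, $l\in\mathbb N$. Then $\alpha^{(l)}\to\alpha$ in $L^r(\Om)$ if and only if $\mathcal F_j(\alpha^{(l)})\to\mathcal F_j(\alpha)$ for every $j$.
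\end{theorem}

The continuity result \cite[Theorem 2.3]{HJK} assumes that $\alpha^{(l)}\ge\alpha$ and that the sequence is already known to converge in $L^r(\Om)$. Neither is assumed here, although $\mathcal A$ is not compact.

\begin{remark}
Least squares reconstructions converge without a penalty term. Suppose that the $t_j$ lie in a compact subset of $(0,\infty)$. Let $\mathcal A_l\subset\mathcal A$ be finite sets with $\operatorname{dist}_{L^1}(\alpha,\mathcal A_l)\to0$, and let the noisy data $y_{j,l}$ satisfy $\max_{j\le l}|y_{j,l}-\mathcal F_j(\alpha)|\to0$. Let $\alpha^{(l)}$ minimize $\sum_{j\le l}2^{-j}|\mathcal F_j(\cdot)-y_{j,l}|^2$ over $\mathcal A_l$. The $\mathcal F_j$ are uniformly bounded on $\mathcal A$ by \eqref{eq:flux-series} and \eqref{eq:flux-time} below, so the ``only if'' part of Theorem \ref{thm:cont} shows that the minima tend to zero. The ``if'' part then gives $\alpha^{(l)}\to\alpha$ in $L^r(\Om)$.
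\end{remark}

\subsection{Illustration of the theorems}\label{ssec:ill}
The eigenvalues are always simple if $d=2$, and they are simple for generic $\omega$ if $d\ge3$ \cite{Uh}. If all $\varphi_n$ are nonzero, then each $\varphi_me_n+\varphi_ne_m$ is a nonzero real-analytic function in $\omega$. Hence \eqref{eq:nondeg} holds for almost every $x_0'$.

Nonnegative bumps can serve as $\varphi$. Let $\chi\ge0$ be a nonzero smooth function supported in the unit ball, and let $\varphi(x')=\chi((x'-z)/s)$. Then $s^{1-d}\varphi_n=\int\chi(\xi)e_n(z+s\xi)\d\xi$. This integral is real-analytic on the connected set $\{(z,s):z\in\omega,\ |s|<\operatorname{dist}(z,\p\omega)\}$ and equals $e_n(z)\int\chi$ at $s=0$. So all $\varphi_n$ are nonzero for almost every center $z$ and radius $s$.

For an explicit example take
$$d=2,\qquad\omega=(0,\pi),\qquad\varphi(x')=\frac{\sin x'}{5-4\cos x'}=\sum_{n\ge1}2^{-n-1}\sin nx',\qquad x_0'=1.$$
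Condition \eqref{eq:nondeg} reads $2^{-m}\sin n+2^{-n}\sin m\ne0$, which holds because $e^{i}$ is transcendental. By Theorem \ref{thm:main}, this one experiment determines the shape, the order and the density of every smooth planar body with $\sigma=1$ and $q=0$ that is attached to the probe as in Assumptions \ref{ass:domain} and \ref{ass:coef}.

Some condition like \eqref{eq:nondeg} is necessary. If $\varphi$ and $x_0$ are invariant under $x'\mapsto\pi-x'$, then a medium and its mirror image give the same data.

\section{Preliminaries on the direct problem}\label{sec:direct}
For Theorem \ref{thm:cont} we need a class of media that is closed under weak limits. We therefore replace $\rho(x)\p_t^{\alpha(x)}$ by $\int\p_t^s\,\varrho_x(\mathrm ds)$, where $(\varrho_x)_{x\in\Om}$ is a measurable family of nonnegative measures with bounded total mass. We require that $\varrho_x=\delta_a$ in the buffer, $\varrho_x=\delta_b$ in the head, and $\operatorname{supp}\varrho_x\subset[\ua,\oa]$ for $x\in\Om_0$. In \eqref{eq:un}, $\rho p^\alpha$ becomes
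$$V(p,x)=\int p^s\,\varrho_x(\mathrm ds).$$
Problem \eqref{eq:ibvp} is the case $\varrho_x=\rho(x)\delta_{\alpha(x)}$. We prove Theorems \ref{thm:main} and \ref{thm:dn} for this larger class, the former with the conclusion that $\Om^1=\Om^2$ and $\varrho^1_x=\varrho^2_x$ for almost every $x$.

We use throughout the standard bounds
\begin{equation}\label{eq:weyl}
\#\{n:\mu_n\le R\}\le CR^{d-1},\qquad\|e_n\|_{C^1(\overline\omega)}\le C\mu_n^C.
\end{equation}

\subsection{Well-posedness of the direct problem}
Let $p$ lie on the Riemann surface of the logarithm. For an open set $X\subset\Om$ put
$$\E_p(u,v;X)=\int_X\big(\sigma\nabla u\cdot\nabla v+(q+V(p,\cdot))uv\big)\d x.$$
Fix $\vartheta<\pi$, and suppose that $s|\arg p|\le\vartheta$ for all orders $s$ that occur in $X$. The numbers $1$ and $p^s$ then have their arguments all in $[0,\vartheta]$ or all in $[-\vartheta,0]$. With the corresponding sign,
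\begin{equation}\label{eq:coercive}
\re\big(e^{\mp i\vartheta/2}\E_p(v,\overline v;X)\big)\ge\cos(\vartheta/2)\int_X\sigma|\nabla v|^2\d x\ge c\|v\|_{H^1(X)}^2,\qquad v\in H^1_0(X).
\end{equation}
By the Lax--Milgram lemma, the Dirichlet problem in $X$ has a solution operator $H^{-1}(X)\to H_0^1(X)$ that is uniformly bounded and holomorphic in $p$.

Take $X=\Om$ and $|\arg p|\le3\pi/4$. Let $u(p)\in H^1(\Om)$ satisfy $\E_p(u(p),v;\Om)=0$ for all $v\in H^1_0(\Om)$, with trace $\varphi$ on $\Sigma_L$ and $0$ elsewhere on $\p\Om$. Then $\|u(p)\|_{H^1(\Om)}\le C(1+|p|)$. Let $\gamma$ be the contour formed by the rays $\{\arg p=\pm3\pi/4,\ |p|\ge1\}$ and the arc $\{|p|=1,\ |\arg p|\le3\pi/4\}$, run from the lower to the upper half-plane. The function
$$U(t)=\frac{M!}{2\pi i}\int_\gamma e^{pt}p^{-M-1}u(p)\d p$$
belongs to $C^1([0,\infty);H^1(\Om))$, vanishes at $t=0$, and has the Laplace transform $M!\,p^{-M-1}u(p)$. It is the unique solution of \eqref{eq:ibvp} in the Laplace transform sense of \cite{KSY}.

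Put
$$F(p)=\p_\nu u(p)(x_0),\qquad h_n=(u(p)(\cdot,0),e_n),\qquad\kappa_n=(p^b+\mu_n^2)^{1/2}.$$

\begin{lemma}\label{lem:flux}
For $|\arg p|\le3\pi/4$ we have
\begin{equation}\label{eq:flux-series}
F(p)=F^\circ(p)-\sum_n\frac{\kappa_n}{\sinh(\kappa_nL)}\,\psi_nh_n,
\end{equation}
where $F^\circ$ is polynomially bounded and depends only on the head and the experiment, and the $n$th term of the series is bounded by $Ce^{-c\mu_n}$. Moreover
\begin{equation}\label{eq:flux-time}
\p_\nu U(t,x_0)=\frac{M!}{2\pi i}\int_\gamma e^{pt}p^{-M-1}F(p)\d p,\qquad t>0,
\end{equation}
and \eqref{eq:same} implies that $F^1(p)=F^2(p)$ for all $p>0$.
\end{lemma}
\begin{proof}
Let $u^\circ$ solve $(-\Delta+p^b)u^\circ=0$ in the head, with trace $\varphi$ on $\Sigma_L$ and $0$ on the rest of its boundary. By local elliptic regularity, $u^\circ$ is $C^1$ near $x_0$, with a norm polynomially bounded in $p$. Put $F^\circ=\p_\nu u^\circ(x_0)$. Separation of variables in the head gives
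$$u(p)=u^\circ+\sum_nh_ne_n(x')\frac{\sinh(\kappa_n(L-y))}{\sinh(\kappa_nL)}.$$
We have $|h_n|\le C(1+|p|)$ and $\re\kappa_n\ge c(\mu_n+|p|^{b/2})$. By \eqref{eq:weyl}, the $n$th term has $C^1$ norm at most $Ce^{-c\mu_n}$ on $\{y\ge L/2\}$. This proves \eqref{eq:flux-series} and \eqref{eq:flux-time}.

By \eqref{eq:flux-time} the flux is real-analytic in $t>0$, so \eqref{eq:same} extends to all $t>0$. Since $F^1-F^2$ is bounded, $M!\,p^{-M-1}(F^1-F^2)$ is the Laplace transform of the difference of the fluxes. Hence it vanishes.
\end{proof}

\subsection{Representations of the Dirichlet-to-Neumann map and the flux}
From now on we use the variable $k=p^{b/2}$. Since $\oa<b$, we can fix $\theta$ with
$$\frac\pi2<\theta<\min\Big\{\frac{3\pi}4,\frac{\pi b}{2\oa}\Big\},\qquad\mbox{and we put}\quad S=\{k\ne0:|\arg k|\le\theta\}.$$
For $k\in S$ we have $\oa|\arg p|\le2\oa\theta/b<\pi$, so \eqref{eq:coercive} holds with $X=\Om_0$. Thus $u_n$ is defined for all $k\in S$, and $N_{nm}=\E_p(u_n,u_m;\Om_0)$ is symmetric in $n,m$ and holomorphic in $k$. Put
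$$\eta_n=(k^{2a/b}+\mu_n^2)^{1/2},\qquad\lambda_n=\eta_n\coth(\eta_nL_0),\qquad\varepsilon_n=\frac{\eta_n}{\sinh(\eta_nL_0)}.$$
The argument of $k^{2a/b}$ stays away from $\pm\pi$ on $S$. Hence, on $S$,
\begin{equation}\label{eq:eta}
c(\mu_n+|k|^{a/b})\le\re\eta_n\le|\eta_n|\le\mu_n+|k|^{a/b},\qquad|\lambda_n-\eta_n|+|\varepsilon_n|\le Ce^{-c(\mu_n+|k|^{a/b})}.
\end{equation}
Let $\mathcal V$ be the space of functions in $H^1(\Om_0)$ that vanish on $\p\Om_0\setminus\Sigma_0$. We call $v\in\mathcal V$ a \emph{solution} if $\E_p(v,w;\Om_0)=0$ for all $w\in H^1_0(\Om_0)$.

\begin{lemma}\label{lem:N}
For $k\in S$ we have $N=\diag(\lambda_n)+B$, where $B$ is symmetric, holomorphic in $k$, and
\begin{equation}\label{eq:B}
|B_{nm}|\le Ce^{-c(\mu_n+\mu_m+|k|^{a/b})}.
\end{equation}
Every solution $v\in\mathcal V$ equals $\sum_n(v(\cdot,0),e_n)u_n$, with convergence in $H^1(\Om_0)$.
\end{lemma}
\begin{proof}
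Let $v_n=e_n(x')\sinh(\eta_n(y+L_0))/\sinh(\eta_nL_0)$ in the buffer, and $v_n=0$ in the rest of $\Om_0$. Integration by parts in the buffer gives
\begin{equation}\label{eq:vn}
\E_p(v_n,w;\Om_0)=\lambda_n(w(\cdot,0),e_n)-\varepsilon_n(w(\cdot,-L_0),e_n),\qquad w\in\mathcal V.
\end{equation}
The function $w_n=u_n-v_n$ lies in $H^1_0(\Om_0)$, and \eqref{eq:coercive} and \eqref{eq:vn} give $\|w_n\|_{H^1(\Om_0)}\le C|\varepsilon_n|$. Using \eqref{eq:vn} again,
$$N_{nm}=\E_p(u_n,v_m;\Om_0)=\lambda_m\delta_{nm}-\varepsilon_m(w_n(\cdot,-L_0),e_m).$$
So $|B_{nm}|\le C|\varepsilon_n||\varepsilon_m|$, which is \eqref{eq:B}.

Now fix $k$. For $v\in\mathcal V$, the coefficients $c_n=(v(\cdot,0),e_n)$ satisfy $\sum\mu_n|c_n|^2<\infty$, by the one-dimensional trace inequality for each mode in the buffer. The $v_n$ are orthogonal in $H^1(\Om_0)$, and $\|v_n\|_{H^1(\Om_0)}^2=O(\mu_n)$. Therefore $\sum c_nu_n=\sum c_nv_n+\sum c_nw_n$ converges in $H^1(\Om_0)$ to the solution with the same trace as $v$.
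\end{proof}

Let $K=\diag(\kappa_n)$, where $\kappa_n=(k^2+\mu_n^2)^{1/2}$. We identify $\varphi$ with the sequence $(\varphi_n)$ and write $\psi=(\psi_n)$. Operators such as $K+N$ act in $\ell^2$ with the domain $\{h:(\mu_nh_n)\in\ell^2\}$. The next lemma isolates the first echo.

\begin{lemma}\label{lem:echo}
As $k\to+\infty$ along the real axis,
\begin{gather}
\|Ke^{-LK}\psi\|+\|Ke^{-LK}\varphi\|=O(k^Ce^{-Lk}),\label{eq:vectors}\\
F=F^\circ-4\big\langle Ke^{-LK}\psi,(K+N)^{-1}Ke^{-LK}\varphi\big\rangle+O(k^Ce^{-4Lk}).\label{eq:echo}
\end{gather}
\end{lemma}
\begin{proof}
We have $\kappa_n\ge k$ for all $n$, and $\kappa_n\ge k+\mu_n/2$ if $\mu_n\ge2k$. Together with \eqref{eq:weyl} this gives \eqref{eq:vectors}.

Test the equation for $u(p)$ with the element of $H_0^1(\Om)$ that equals $u_n$ in $\Om_0$ and $e_n\sinh(\kappa_n(L-y))/\sinh(\kappa_nL)$ in the head. By Lemma \ref{lem:N} and integration by parts in the head, the sequence $h=(h_n)$ satisfies
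$$(K\coth(LK)+N)h=K\csch(LK)\varphi.$$
Both $K\coth(LK)+N$ and $K+N$ are sums of a diagonal operator with entries at least $k$ and the uniformly bounded operator $B$. For large $k$ their inverses have norm at most $1$. Thus \eqref{eq:flux-series} becomes
$$F=F^\circ-\big\langle K\csch(LK)\psi,(K\coth(LK)+N)^{-1}K\csch(LK)\varphi\big\rangle.$$
In operator norm, $K\coth(LK)-K=O(ke^{-2Lk})$ and $\csch(LK)=2e^{-LK}(I+O(e^{-2Lk}))$, with diagonal remainders. Now \eqref{eq:echo} follows from \eqref{eq:vectors} and the resolvent identity.
\end{proof}

\begin{remark}
The numbers $a$, $b$ and $L$ can themselves be read from the data if $\varphi\in C_c^\infty(\omega)$ and $\varphi(x_0')\ne0$. In that case $\varphi_n$ decays rapidly and $F^\circ=\sum\psi_n\varphi_n\kappa_n\coth(\kappa_nL)$. So $F\sim\varphi(x_0')p^{b/2}$ as $p\to+\infty$, which gives $b$. By \eqref{eq:eta}, \eqref{eq:B} and \eqref{eq:echo},
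\begin{align*}
F-\sum_n\psi_n\varphi_n\kappa_n&=2\sum_n\psi_n\varphi_n\kappa_ne^{-2L\kappa_n}\frac{\eta_n-\kappa_n}{\eta_n+\kappa_n}+O\big(e^{-2Lk-ck^{a/b}}\big)\\
&=-2\varphi(x_0')ke^{-2Lk}\big(1-(2+o(1))k^{a/b-1}\big),
\end{align*}
which gives $L$ and then $a$.
\end{remark}

\subsection{Quasi-analyticity in the Laplace domain}
The first lemma is classical, and we include its short proof.

\begin{lemma}\label{lem:support}
Let $\mathfrak m$ be a complex Radon measure on $[0,\infty)$ such that $\int e^{-k\tau}|\mathfrak m|(\mathrm d\tau)<\infty$ for some real $k$. If $\epsilon>0$ and $\int e^{-k\tau}\mathfrak m(\mathrm d\tau)=O(e^{-\epsilon k})$ as $k\to+\infty$, then $\mathfrak m=0$ on $[0,\epsilon)$.
\end{lemma}
\begin{proof}
The function $\Phi(k)=\int_{[0,\epsilon)}e^{k(\epsilon-\tau)}\mathfrak m(\mathrm d\tau)$ is entire of exponential type and is bounded for $\re k\le0$. It is also bounded for $k>0$, because the integral of $e^{-k\tau}$ over $[\epsilon,\infty)$ is $O(e^{-\epsilon k})$. By the Phragm\'en--Lindel\"of principle in the two remaining quadrants, $\Phi$ is bounded, hence constant. Letting $k\to-\infty$ gives $\Phi=0$. So the restriction of $\mathfrak m$ to $[0,\epsilon)$ has zero Fourier transform.
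\end{proof}

For $k_0\ge1$ and $R\ge k_0$ put
$$\Pi=\{\re k\ge k_0\},\qquad\Pi_R=\Pi\cup\{k\in S:|k|\ge4R\}.$$
By a holomorphic function on one of these closed sets we mean a continuous function that is holomorphic in the interior. The next proof follows Bernstein's argument that approximation at an exponential rate implies analyticity.

\begin{lemma}\label{lem:qa}
Let $G$ be holomorphic on $\Pi$. Suppose that for every integer $R\ge k_0$ there is a holomorphic function $G_R$ on $\Pi_R$ such that
\begin{equation}\label{eq:qa}
|G_R(k)|\le C|k|^Ce^{CR}\ \mbox{ on }\Pi_R,\qquad|G(k)-G_R(k)|\le C|k|^Ce^{-cR}\ \mbox{ on }\Pi.
\end{equation}
If $G(k)=O(e^{-\epsilon k})$ as $k\to+\infty$ for some $\epsilon>0$, then $G=0$ on $\Pi$.
\end{lemma}
\begin{proof}
After division by a power of $k$, we may replace $|k|^C$ by $|k|^{-2}$ in \eqref{eq:qa}. For $\tau>0$ put
$$f(\tau)=\frac1{2\pi i}\int_{\re k=k_0}e^{k\tau}G(k)\d k,$$
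and define $f_R$ from $G_R$ in the same way. Then $|f(\tau)|\le Ce^{k_0\tau}$, the function $G$ is the Laplace transform of $f$ for $\re k>k_0$, and
\begin{equation}\label{eq:fR}
|f(\tau)-f_R(\tau)|\le Ce^{k_0\tau}e^{-cR}.
\end{equation}

In the integral defining $f_R$ we move the contour to $\p\Pi_R$. This curve consists of a part in $\{|k|\le4R\}$ and of two rays on which $\arg k=\pm\theta$. If $\tau$ is complex and $|\arg\tau|<\theta-\pi/2$, then $\re(k\tau)\le0$ on the rays. The integral of $|k|^{-2}$ over $\p\Pi_R$ is bounded independently of $R$. So $f_R$ extends holomorphically to this sector, and $|f_R(\tau)|\le Ce^{CR+4R|\tau|}$ there.

Fix $\tau_0>0$ and a closed disc in the sector centered at $\tau_0$. The function $f_{R+1}-f_R$ is $O(e^{CR})$ on the disc, and it is $O(e^{-cR})$ on the real diameter by \eqref{eq:fR}. In each half-disc, the harmonic measure of the diameter tends to $1$ at $\tau_0$. By the two-constants theorem, $f_{R+1}-f_R=O(e^{-cR/2})$ on a smaller disc that does not depend on $R$. Hence $f_R$ converges uniformly on that disc, and $f$ is real-analytic on $(0,\infty)$.

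By Lemma \ref{lem:support}, $f=0$ on $(0,\epsilon)$. Therefore $f=0$ on $(0,\infty)$, and $G=0$.
\end{proof}

\section{Proof of main results}\label{sec:proof}
We begin with Theorem \ref{thm:dn}, on which the other results depend. A superscript $i\in\{1,2\}$ refers to the $i$th medium, and $\ua,\oa$ are bounds valid for both.

\subsection{Proof of Theorem \ref{thm:dn}}
For $\re k>0$, let $\kappa_n$ be the principal square root of $k^2+\mu_n^2$. For a finite set $J\subset\mathbb N$, let $K_J$ be the diagonal operator with entries $-\kappa_n$ for $n\in J$ and $\kappa_n$ for $n\notin J$. Wherever the inverses exist, put
\begin{equation}\label{eq:DH}
D_J=(K_J+N^1)^{-1}-(K_J+N^2)^{-1},\qquad H_J=\big\langle K_Je^{-LK_J}\psi,\ D_JK_Je^{-LK_J}\varphi\big\rangle.
\end{equation}
The matrix of $D_J$ is symmetric. We need two properties of these functions.

\begin{lemma}\label{lem:rigid}
Let $J$ be finite. If $k_0$ is large enough, depending on $J$, then $(K_J+N^i)^{-1}$ exists and is uniformly bounded and holomorphic on $\Pi$. Let $G$ be an entry of $D_J$, or let $J=\emptyset$ and $G=e^{2Lk}H_\emptyset$. If $G(k)=O(e^{-\epsilon k})$ as $k\to+\infty$ for some $\epsilon>0$, then $G=0$ on $\Pi$.
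\end{lemma}
\begin{proof}
\textbf{Step 1: the diagonal part.} Let $Q$ be the diagonal operator with entries $Q_n=(\pm\kappa_n+\lambda_n)^{-1}$, where the minus sign is taken for $n\in J$. The quantity $\re\sqrt w=((|w|+\re w)/2)^{1/2}$ does not decrease when a positive number is added to $w$. Hence
\begin{equation}\label{eq:rekappa}
\re\kappa_n\ge\re k\qquad\mbox{if }\re k>0.
\end{equation}
The formula $\kappa_n=k(1+\mu_n^2/k^2)^{1/2}$ extends $\kappa_n$ holomorphically to $\{|k|>\mu_n\}$, and
\begin{equation}\label{eq:kappa-k}
|\kappa_n-k|\le\mu_n^2/|k|\le\mu_n\qquad\mbox{if }|k|>\mu_n.
\end{equation}
Let $k_0$ be large. If $k\in S$ and $|k|\ge\max\{4\mu_n,k_0\}$, then \eqref{eq:eta} and \eqref{eq:kappa-k} give, for either sign,
$$|\pm\kappa_n+\lambda_n|\ge|k|-2\mu_n-|k|^{a/b}-C\ge k_0/4.$$
If $k\in\Pi$ and $n\notin J$, then \eqref{eq:eta} and \eqref{eq:rekappa} give $\re(\kappa_n+\lambda_n)\ge k_0-C\ge k_0/4$. We take $k_0\ge4\mu_n$ for all $n\in J$. Then every $Q_n$ is holomorphic and bounded by $4/k_0$ on $\Pi$. If $\mu_n\le R$, the same is true on $\Pi_R$.

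\smallskip
\noindent\textbf{Step 2: a formula for $G$.} By \eqref{eq:weyl} and \eqref{eq:B}, for small $c_0>0$ we can write
$$B^i=WZ^iW,\qquad W=\diag(e^{-c_0\mu_n}),$$
where $Z^i$ is holomorphic and uniformly bounded on $S$ in the Hilbert--Schmidt norm. Increase $k_0$ so that $\|Z^i\|\le k_0/8$. On $\Pi$, a Neumann series gives
$$(K_J+N^i)^{-1}=(I+QB^i)^{-1}Q=Q-QWZ^i(I+WQWZ^i)^{-1}WQ.$$
This proves the first assertion. For $\|Y\|\le4/k_0$ put
$$T(Y)=Z^2(I+YZ^2)^{-1}-Z^1(I+YZ^1)^{-1}.$$
This map is bounded and Lipschitz in $Y$, uniformly for $k\in S$. In both cases of the lemma,
\begin{equation}\label{eq:G}
G=\big\langle WQ\xi,\ T(WQW)\,WQ\zeta\big\rangle.
\end{equation}
In the first case $\xi$ and $\zeta$ are coordinate vectors. In the second,
$$\xi_n=\kappa_ne^{-L(\kappa_n-k)}\psi_n,\qquad\zeta_n=\kappa_ne^{-L(\kappa_n-k)}\varphi_n.$$

\noindent\textbf{Step 3: truncation.} Let $Q^{(R)}$ be obtained from $Q$ by setting the entries with $\mu_n>R$ equal to zero. Define $G_R$ by \eqref{eq:G}, with $Q^{(R)}$ in all three places. Only the $\kappa_n$ with $\mu_n\le R$ occur in $G_R$, so $G_R$ is holomorphic on $\Pi_R$.

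By \eqref{eq:weyl} and \eqref{eq:rekappa}, $|\xi_n|+|\zeta_n|\le C|k|\mu_n^C$ on $\Pi$ for all $n$. By \eqref{eq:kappa-k}, $|\xi_n|+|\zeta_n|\le C|k|\mu_n^Ce^{LR}$ on $\Pi_R$ if $\mu_n\le R$. It follows that $|G_R|\le C|k|^2e^{2LR}$ on $\Pi_R$. On $\Pi$, the decay of the entries of $W$ gives
$$\|W(Q-Q^{(R)})\xi\|+\|W(Q-Q^{(R)})\zeta\|\le C|k|e^{-cR},\qquad\|W(Q-Q^{(R)})W\|\le Ce^{-cR}.$$
Hence $|G-G_R|\le C|k|^2e^{-cR}$ on $\Pi$, and Lemma \ref{lem:qa} applies.
\end{proof}

\begin{lemma}\label{lem:sheets}
If $H_J$ vanishes for all large real $k$ for one finite set $J$, then it does so for every finite set $J$. The same holds for $(D_J)_{nm}$, for each fixed pair $n,m$.
\end{lemma}
\begin{proof}
It suffices to compare $J$ and $J\cup\{j\}$, where $j\notin J$. Since $\theta>\pi/2$ and the eigenvalues are simple, there is an open disc in $S$, centered at $i\mu_j$, that contains no other point $\pm i\mu_n$. Let $\mathcal U$ be the union of this disc and $\{\re k>0\}$. This set is simply connected, so $\kappa_n$ extends holomorphically to $\mathcal U$ for every $n\ne j$. The function $k^2+\mu_j^2$ has exactly one zero in $\mathcal U$, and that zero is simple. Hence
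$$\mathcal R=\{(k,\kappa)\in\mathcal U\times\mathbb C:\kappa^2=k^2+\mu_j^2\}$$
is a connected Riemann surface. On $\mathcal R$, let $\mathcal K$ be the diagonal operator whose $j$th entry is $\kappa$ and whose other entries are those of $K_J$. At the two points over $k>0$, it equals $K_J$ and $K_{J\cup\{j\}}$.

For $n>j$, $\kappa_n$ is the principal square root on all of $\mathcal U$, so $|\kappa_n-\mu_n|\le|k|^2/\mu_n$. Similarly $|\eta_n-\mu_n|\le|k|^{2a/b}/\mu_n$. Put $A=\diag(2\mu_n)$. By \eqref{eq:eta} and Lemma \ref{lem:N}, $\mathcal K+N^i-A$ is a holomorphic family of bounded operators on $\mathcal R$. Since $A^{-1}$ is compact, $(\mathcal K+N^i)A^{-1}$ is the identity plus a holomorphic compact family. By Lemma \ref{lem:rigid} it is invertible over large real $k$. The analytic Fredholm theorem shows that $(\mathcal K+N^i)^{-1}$ is meromorphic on $\mathcal R$.

The vectors $\mathcal Ke^{-L\mathcal K}\psi$ and $\mathcal Ke^{-L\mathcal K}\varphi$ are holomorphic on $\mathcal R$ with values in $\ell^2$. So the expressions \eqref{eq:DH}, with $\mathcal K$ in place of $K_J$, are meromorphic on $\mathcal R$. A meromorphic function on $\mathcal R$ that vanishes along a ray in one sheet vanishes identically, and the lemma follows.
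\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dn}]
By Lemma \ref{lem:flux}, $F^1=F^2$. Subtracting the two expansions \eqref{eq:echo} gives
$$e^{2Lk}H_\emptyset=O(k^Ce^{-2Lk}),\qquad k\to+\infty.$$
By Lemma \ref{lem:rigid}, $H_\emptyset=0$ for large $k$. By Lemma \ref{lem:sheets}, the same holds for $H_J$, for every finite $J$.

Fix $J$ and let $k\to+\infty$. By \eqref{eq:vectors}, the parts of $K_Je^{-LK_J}\psi$ and $K_Je^{-LK_J}\varphi$ with indices outside $J$ have norm $O(k^Ce^{-Lk})$. Their components with $n\in J$ are $-\kappa_ne^{L\kappa_n}\psi_n$ and $-\kappa_ne^{L\kappa_n}\varphi_n$, and $\kappa_ne^{L\kappa_n}\sim ke^{Lk}$. Since $D_J$ is bounded, the identity $H_J=0$ yields
\begin{equation}\label{eq:leading}
\sum_{n,m\in J}\kappa_n\kappa_me^{L(\kappa_n+\kappa_m)}\psi_n\varphi_m(D_J)_{nm}=O(k^C).
\end{equation}

Take $J=\{n\}$. We have $\psi_n\varphi_n\ne0$ by \eqref{eq:nondeg}, so $(D_{\{n\}})_{nn}=O(k^Ce^{-2Lk})$. By Lemmas \ref{lem:rigid} and \ref{lem:sheets}, $(D_J)_{nn}$ vanishes for large $k$, for every finite $J$ and every $n$.

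Take next $J=\{n,m\}$ with $n\ne m$. The diagonal terms in \eqref{eq:leading} vanish and $D_J$ is symmetric, so
$$(\psi_n\varphi_m+\psi_m\varphi_n)(D_{\{n,m\}})_{nm}=O(k^Ce^{-2Lk}).$$
By \eqref{eq:nondeg} and the same two lemmas, $(D_\emptyset)_{nm}$ vanishes for large $k$.

All entries of $D_\emptyset$ are holomorphic on one half-plane $\Pi$, so $D_\emptyset=0$ there. Thus $N^1=N^2$ on $\Pi$, and by analytic continuation on all of $S$.
\end{proof}

We record a consequence. If $\Om^1=\Om^2$ and $\sigma^1=\sigma^2$, then $N^1_{nm}=\E^1_p(u_n^1,u_m^2;\Om_0)$ and $N^2_{nm}=\E^2_p(u_n^1,u_m^2;\Om_0)$. Subtracting, and using the last assertion of Lemma \ref{lem:N}, we see that \eqref{eq:same} implies
\begin{equation}\label{eq:identity}
\int_{\Om_0}\big(q^1+V^1(p,\cdot)-q^2-V^2(p,\cdot)\big)v^1v^2\d x=0
\end{equation}
for all $p>0$ and all solutions $v^i\in\mathcal V$ for the $i$th medium.

\subsection{Proof of Theorem \ref{thm:main}}\label{ssec:main}
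We use the following result of Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann \cite[Theorem 1.1]{DKSU}. \emph{Let $X\subset\mathbb R^d$, $d\ge2$, be a bounded connected open set with smooth boundary, and let $E$ be a closed proper subset of $\p X$. If $f\in L^\infty(X)$ satisfies $\int_Xfz^1z^2\d x=0$ for all harmonic $z^1,z^2\in C^\infty(\overline X)$ that vanish on $E$, then $f=0$.}

\begin{proof}
For $0<p\le1$ we have $\|V^i(p,\cdot)\|_{L^\infty(\Om_0^i)}\le Cp^{\ua}$. Let $z\in\mathcal V^i$ be harmonic, and let $v$ be the solution for the $i$th medium with the same trace. Then \eqref{eq:coercive} gives
\begin{equation}\label{eq:born}
\|v-z\|_{H^1(\Om^i_0)}\le Cp^{\ua}\|z\|_{L^2(\Om^i_0)}.
\end{equation}

\noindent\textbf{Step 1: the domain.} Let $z^i\in\mathcal V^i$ be the harmonic function with trace $e_1$ on $\Sigma_0$. It is continuous on $\overline{\Om_0^i}$ and positive in $\Om_0^i$. In the buffer, $c^i_m(y)=(z^i(\cdot,y),e_m)$ solves $c''=\mu_m^2c$ with $c(0)=\delta_{1m}$. By \eqref{eq:born}, its derivative at $0$ is the limit of $N^i_{1m}$ as $p\to0^+$. Theorem \ref{thm:dn} therefore gives $z^1=z^2$ in the buffer. By analyticity, $z^1=z^2$ in the component $X$ of $\Om_0^1\cap\Om_0^2$ that contains the buffer.

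Suppose that $X\ne\Om_0^1$. Then there is a point $x\in\p X\cap\Om_0^1$. It lies on $\p\Om_0^2$, and it does not lie on $\Sigma_0\subset\p\Om_0^1$. Hence $0<z^1(x)=z^2(x)=0$, which is absurd. So $X=\Om^1_0$, and likewise $X=\Om_0^2$. Thus $\Om^1=\Om^2=:\Om$.

\smallskip
\noindent\textbf{Step 2: the order and the density.} For $s\ge0$, let $P(s)$ be the statement that $\varrho_x^1=\varrho_x^2$ on $[0,s)$ for almost every $x\in\Om_0$. The statement $P(0)$ is empty. We show that $P(s)$ implies $P(s+\ua)$.

If $P(s)$ holds, then $\|V^1-V^2\|_{L^\infty(\Om_0)}\le Cp^s$ for $0<p\le1$. Let $z^1,z^2\in\mathcal V$ now be arbitrary harmonic functions. By \eqref{eq:identity} and \eqref{eq:born},
$$\int_{\Om_0}(V^1-V^2)z^1z^2\d x=O(p^{s+\ua}),\qquad p\to0^+.$$
The left side equals $\int p^\tau\,\mathfrak m(\mathrm d\tau)$, where $\mathfrak m$ is the finite measure
$$\mathfrak m(I)=\int_{\Om_0}(\varrho_x^1-\varrho_x^2)(I)\,z^1z^2\d x.$$
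Lemma \ref{lem:support}, in the variable $-\log p$, shows that $\mathfrak m=0$ on $[0,s+\ua)$. So for every $\tau<s+\ua$, the bounded function $f_\tau(x)=(\varrho_x^1-\varrho_x^2)([0,\tau])$ is orthogonal to all products $z^1z^2$.

Round off the edge $\p\omega\times\{L\}$ inside the head, to obtain a smooth domain $\Om'$ with $\Om_0\cup(\omega\times[0,L/2))\subset\Om'\subset\Om$. The set $E=\p\Om_0\setminus\Sigma_0$ is a closed proper subset of $\p\Om'$. Harmonic functions in $C^\infty(\overline{\Om'})$ that vanish on $E$ restrict to elements of $\mathcal V$. Applying the theorem of \cite{DKSU} to $f_\tau$, extended by zero, we get $f_\tau=0$ almost everywhere. Letting $\tau$ run through the rationals below $s+\ua$ proves $P(s+\ua)$.

After finitely many steps, $\varrho_x^1=\varrho_x^2$ for almost every $x$. For the measures $\rho^i(x)\delta_{\alpha^i(x)}$ with $\rho^i>0$, this means that $\rho^1=\rho^2$ and $\alpha^1=\alpha^2$.
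\end{proof}

\subsection{Proof of Theorem \ref{thm:medium}}
We reduce the problem to one with full data by Runge approximation, as in \cite{AU}. We then use the fact that a bounded potential on a bounded smooth domain is determined by the full Dirichlet-to-Neumann map of the Schr\"odinger operator, provided that zero is not a Dirichlet eigenvalue. See \cite{SU,NSU} for $d\ge3$ and \cite{BIY} for $d=2$.

\begin{proof}
Fix $p>0$ and put $P^i=-\nabla\cdot\sigma\nabla+q^i+V^i(p,\cdot)$. Choose a smooth domain $\mathcal O'$ with $\mathcal O\Subset\mathcal O'\Subset\Om_0$. We claim that every $v\in H^1(\mathcal O')$ with $P^iv=0$ is a limit in $L^2(\mathcal O)$ of linear combinations of the $u_n^i$.

Let $f\in L^2(\mathcal O)$ be orthogonal to all $u_n^i$, extend it by zero, and let $w\in H_0^1(\Om_0)$ solve $P^iw=f$. Green's formula gives
$$(\p_yw(\cdot,0),e_n)=\E^i_p(w,u^i_n;\Om_0)-\int_{\mathcal O}fu_n^i\d x=0.$$
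Every mode of $w$ thus has zero Cauchy data at $y=0$, and $w$ vanishes in a layer next to $\Sigma_0$. By unique continuation, $w=0$ in $\Om_0\setminus\overline{\mathcal O}$. So $w$ has compact support in $\mathcal O'$, and $\int_{\mathcal O}fv\d x=\E^i_p(w,v;\mathcal O')=0$. This proves the claim.

By the claim and \eqref{eq:identity},
$$\int_{\mathcal O'}(q^1+V^1-q^2-V^2)v^1v^2\d x=0$$
whenever $v^i\in H^1(\mathcal O')$ and $P^iv^i=0$. The substitution $v\mapsto\sigma^{1/2}v$ turns $P^iv=0$ into the Schr\"odinger equation with the bounded potential $\sigma^{-1/2}\Delta\sigma^{1/2}+\sigma^{-1}(q^i+V^i)$, for which zero is not a Dirichlet eigenvalue. The last identity says that the two Dirichlet-to-Neumann maps on $\p\mathcal O'$ coincide. Hence the potentials coincide.

For almost every $x$, we now have $q^1+\rho^1p^{\alpha^1}=q^2+\rho^2p^{\alpha^2}$ for all rational $p>0$. Letting $p\to0$ gives $q^1=q^2$. Then $p=1$ gives $\rho^1=\rho^2$, and $p=2$ gives $\alpha^1=\alpha^2$.
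\end{proof}

\subsection{Proof of Theorem \ref{thm:cont}}
\begin{proof}
By the fundamental theorem on Young measures \cite{Ball}, every sequence in $\mathcal A$ has a subsequence $\alpha^{(l)}$ with the following property. There is a measurable family of probability measures $\varpi_x$ such that $f(\alpha^{(l)})\to\int f\d\varpi_x$ weakly-$*$ in $L^\infty(\Om)$ for every continuous $f$. The measures $\varrho_x=\rho(x)\varpi_x$ define a medium in the class of Section \ref{sec:direct}.

We first show that, along such a subsequence, the data converge to those of this medium. Fix $p\in\gamma$. Then $\rho p^{\alpha^{(l)}}\to V(p,\cdot)$ weakly-$*$. The solutions $u^{(l)}(p)$ are bounded in $H^1(\Om)$, and hence relatively compact in $L^2(\Om)$. So every weak limit point solves the limit problem, and $u^{(l)}(p)\to u(p)$ weakly in $H^1(\Om)$. In particular each coefficient $h_n^{(l)}$ converges to $h_n$. The bounds in Lemma \ref{lem:flux} are uniform over $\mathcal A$. Dominated convergence in \eqref{eq:flux-series} and \eqref{eq:flux-time} gives the convergence of the flux at each $t_j$.

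If $\alpha^{(l)}\to\alpha$ in $L^r(\Om)$, then the whole sequence has the above property with $\varpi_x=\delta_{\alpha(x)}$. Hence $\mathcal F_j(\alpha^{(l)})\to\mathcal F_j(\alpha)$.

Conversely, suppose that $\mathcal F_j(\alpha^{(l)})\to\mathcal F_j(\alpha)$ for all $j$. Given any subsequence, pass to a further one with a Young measure $\varpi_x$. The media $\rho(x)\varpi_x$ and $\rho(x)\delta_{\alpha(x)}$ have the same data. Theorem \ref{thm:main}, which was proved for the larger class, gives $\varpi_x=\delta_{\alpha(x)}$ almost everywhere. Taking $f(s)=s$ and $f(s)=s^2$, we obtain $\int_\Om|\alpha^{(l)}-\alpha|^2\d x\to0$ along this subsequence. So the whole sequence converges in $L^2(\Om)$. Since it is uniformly bounded, it converges in $L^r(\Om)$.
\end{proof}

\section{Conclusion}\label{sec:concl}
When the measurement is made through a small two-layer probe, the flux at one point determines a local Dirichlet-to-Neumann map at every frequency. It therefore determines an arbitrary measurable order, with no monotonicity condition, and the order depends continuously on the data.

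The proof uses each feature of the probe. The inequality $\oa<b$ gives the continuation across the imaginary axis, the buffer gives the decay \eqref{eq:B}, and the cylinder with simple spectrum gives distinct branch points. We have not proved uniqueness without a probe. In that generality it fails for symmetric configurations, and we do not know whether symmetry is the only obstruction. Theorem \ref{thm:cont} also gives no rate. The argument uses analytic continuation several times, so we expect any modulus of continuity to be weak, and finding one is an open problem.

\end{document}
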